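\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Short Proofs for Locally Repairable Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the capacity theorem of Agarwal and Mazumdar for secret sharing with local repair. The optimal scheme comes directly from a code with one parity check per repair group. One greedy choice of codewords gives a formula for the information held by every set of nodes, and recovery and security are both cases of that formula. No optimal locally repairable code, rank-metric code or network coding theorem is needed.

We also give a short proof of the same authors' lower bound on the size of shares in perfect schemes. By reducing a recent argument of Williamson to one inequality and the chain rule, we obtain average share size $\Omega(n)$ in place of $\Omega(n/\log n)$, for every locality.
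\end{abstract}

\section{Introduction}

A secret sharing scheme, in the sense of Shamir \cite{Shamir} and Blakley \cite{Blakley}, encodes a random secret $S$ into shares $C=(C_1,\dots,C_n)$, one for each node in $[n]=\{1,\dots,n\}$. For $A\subseteq[n]$, write $C_A$ for the shares held by $A$, and $V_A$ for the projection of a code $V\subseteq\F_q^n$ to the coordinates in $A$. Entropy $H$ and mutual information $I$ are taken to base $q$. An \emph{access structure} $\cA$ is a family of subsets of $[n]$ closed under taking supersets. A scheme is \emph{perfect} for $\cA$ if $C_A$ determines $S$ when $A\in\cA$, and is independent of $S$ otherwise.

In a storage system, a lost share should also be cheap to rebuild. A code has \emph{locality} $r$ if each coordinate is a function of at most $r$ others. Gopalan, Huang, Simitci and Yekhanin \cite{GHSY} showed that a linear locally repairable code (LRC) of dimension $K$ has distance at most $n-K-\lceil K/r\rceil+2$. Codes with exactly this distance are called \emph{optimal}.

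Rawat, Koyluoglu, Silberstein and Vishwanath \cite{RKSV} studied such codes in the presence of an eavesdropper. Agarwal and Mazumdar \cite{AM} considered schemes of locality $r$ in which any $m$ shares determine the secret and any $\ell$ shares reveal nothing. Their main theorem \cite[Thms.~2 and 5]{AM}, which they note also follows from \cite{RKSV}, says that the secret has at most
\[
m-\left\lfloor\frac{m}{r+1}\right\rfloor-\ell
\]
symbols, and that this bound is attained. For perfect schemes with locality they also give a lower bound on share size \cite[Thm.~14]{AM}, following Csirmaz \cite{Csirmaz}.

\subsection{Contributions and organization}

We reprove both results using only linear algebra and the basic properties of entropy.

\begin{enumerate}
\item \emph{Distributed storage.} Section~\ref{sec:capacity} proves the capacity theorem. The upper bound holds for all schemes, linear or not. The construction covers all parameters $(n,k,\ell,m,r)$ reached by either construction in \cite{AM}.

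\emph{Comparison with earlier proofs:} The algebraic proofs use Gabidulin codes \cite{RKSV,AM} or linearized Reed--Solomon codes \cite{JLBK}. They obtain recovery from the distance of an optimal LRC. They then obtain security from a separate secrecy lemma, whose hypothesis is checked by polynomial interpolation. The other proof in \cite{AM} uses a flow graph, two min-cut computations and random network coding. One could also combine the random LRC of \cite{GHSY} with the precoding of Cai and Yeung \cite{CY}. That takes one general-position argument for distance and a second for security.

Our simplification is to build a \emph{chain} of subcodes of the parity code, one dimension at a time. Its member of dimension $\ell$ gives security and its member of dimension $k+\ell$ gives recovery, so one induction does the work of both stages. Unlike the algebraic constructions, ours is not explicit.

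The ingredients have precedents. For a single dimension, Lemma~\ref{lem:chain} is essentially the general-position lemma of \cite[Sec.~5.2]{GHSY}, or the truncation of a linear matroid (see \cite{LMPS}). Choosing vectors outside a union of subspaces is the method of \cite{CY}. Expressing leakage through a pair of nested codes is standard \cite{KUM}. Our upper bound is the greedy argument of \cite{GHSY,AM}, with the number of steps fixed beforehand so that no cases arise.

\item \emph{Size of shares.} Section~\ref{sec:perfect} proves a lower bound, linear in $n$, on the average share size for an access structure that admits local repair.

\emph{Comparison with earlier proofs:} The proof in \cite{AM} orders the subsets of about $\log n$ nodes and prunes this sequence to fit the repair groups. Williamson \cite{W} recently obtained a linear bound, without locality, on $3p$ nodes. He averages a sum of $4p$ information quantities over a group of $4p^2$ symmetries and tracks the cancellations. Our argument is extracted from his: the access structure is a variant of his cyclic one, and both steps of \eqref{eq:step} occur, up to symmetry, among his terms. We show that these two steps suffice, with a shift of one index in place of the averaging, and we add local repair.
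\end{enumerate}

\section{Secret sharing for distributed storage}\label{sec:capacity}

We use the model of \cite{AM}, with $k,r\ge1$ and $0\le\ell,m\le n$.

\begin{definition}
An $(n,k,\ell,m,r)_q$-scheme is a random encoding of a uniform secret $S\in\F_q^k$ into $C\in\F_q^n$ such that:
\begin{enumerate}
\item (Recovery) $C_M$ determines $S$ whenever $|M|=m$.
\item (Security) $C_J$ is independent of $S$ whenever $|J|\le\ell$.
\item (Locality) Each $C_i$ is determined by $C_{R_i}$, for some recovery set $R_i\subseteq[n]\setminus\{i\}$ with $|R_i|\le r$.
\end{enumerate}
\end{definition}

\subsection{Bounds}

\begin{theorem}\label{thm:bound}
In every $(n,k,\ell,m,r)_q$-scheme,
\begin{equation}\label{eq:bound}
k+\ell\le m-\left\lfloor\frac{m}{r+1}\right\rfloor .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $a=\lfloor m/(r+1)\rfloor$. Pick nodes $i_1,\dots,i_a$ in turn, with $i_t$ outside $R_{i_s}\cup\{i_s\}$ for all $s<t$. Each of these sets has at most $r+1$ elements and $a(r+1)\le m\le n$. So the picks are possible, and some $m$-set $M$ contains all $a$ sets.

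Put $B=M\setminus\{i_1,\dots,i_a\}$. Then $R_{i_t}\subseteq B\cup\{i_1,\dots,i_{t-1}\}$, so from $C_B$ we can repair $i_1,\dots,i_a$ in order and then recover $S$. Security forces $|B|>\ell$, and for an $\ell$-set $J\subset B$ it gives
\begin{equation}\label{eq:B}
k=H(S\mid C_J)\le H(C_B\mid C_J)\le|B|-\ell .
\end{equation}
Since $|B|=m-a$, this is \eqref{eq:bound}.
\end{IEEEproof}

\subsection{Constructions}

When $r+1$ divides $n$, split $[n]$ into \emph{groups} of $r+1$ nodes. The \emph{parity code} $P\subseteq\F_q^n$ consists of the vectors that sum to zero on each group. It has locality $r$. Any $r$ coordinates of each group can be chosen freely, so $\dim P_A$ is $|A|$ minus the number of groups contained in $A$. Hence
\begin{equation}\label{eq:parity}
\dim P_M\ge m-\left\lfloor\frac{m}{r+1}\right\rfloor
\quad\text{if }|M|=m .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $V\subseteq\F_q^n$ be a linear code, with $q\ge2^n$. There are $g_1,g_2,\ldots\in V$ whose spans $U^t=\langle g_1,\dots,g_t\rangle$ satisfy
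\[
\dim U^t_A=\min\{t,\dim V_A\}
\]
for all $t\ge0$ and all $A\subseteq[n]$.
\end{lemma}

\begin{IEEEproof}
Start with $U^0=\{0\}$, and suppose $U^t$ is given. For each $A$ with $U^t_A\ne V_A$, the set $\{v\in V:v_A\in U^t_A\}$ is a proper subspace of $V$, so it has at most $|V|/q$ elements. Such an $A$ is nonempty, so there are fewer than $2^n\le q$ of these subspaces. Choose $g_{t+1}\in V$ outside all of them. Every projection that is not yet equal to $V_A$ then gains one dimension.
\end{IEEEproof}

\begin{theorem}\label{thm:construction}
Let $q\ge2^n$. Suppose a linear code $V\subseteq\F_q^n$ has locality $r$ and $\dim V_M\ge k+\ell$ for every $m$-set $M$. Then an $(n,k,\ell,m,r)_q$-scheme exists.

In particular, if $r+1$ divides $n$, a scheme exists whenever \eqref{eq:bound} holds.
\end{theorem}

\begin{IEEEproof}
Take the vectors of Lemma~\ref{lem:chain}. Draw $T\in\F_q^\ell$ uniformly and independently of $S$, and store
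\[
C=\sum_{j=1}^{\ell}T_jg_j+\sum_{j=1}^{k}S_jg_{\ell+j}.
\]
Locality holds because $C\in V$. The vector $C_A$ is uniform on $U^{k+\ell}_A$, and given $S$ it is uniform on a coset of $U^\ell_A$. Subtracting the two entropies gives
\begin{equation}\label{eq:leak}
I(S;C_A)=\min\{k+\ell,\dim V_A\}-\min\{\ell,\dim V_A\}.
\end{equation}
This equals $0$ when $|A|\le\ell$, which is security. It equals $k$ when $|A|=m$, which is recovery. For the last assertion take $V=P$ and use \eqref{eq:parity}.
\end{IEEEproof}

This completes the proof of the capacity theorem.

\subsection{The range of parameters}

We check that nothing has been lost relative to \cite{AM}. There, achievability is stated as equality in
\begin{equation}\label{eq:other}
m\ge K+\lceil K/r\rceil-1,\qquad K=k+\ell .
\end{equation}
Write $K=ur+b$ with $1\le b\le r$. The right side of \eqref{eq:other} is $m_0=u(r+1)+b$. The right side of \eqref{eq:bound} is nondecreasing in $m$, and equals $K-1$ at $m_0-1$ and $K$ at $m_0$. Thus \eqref{eq:bound} and \eqref{eq:other} are equivalent, and Theorem~\ref{thm:construction} includes the case $m=m_0$.

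The network coding proof in \cite{AM} assumes $(r+1)\mid n$ and $r\mid K$, and is covered by $V=P$. The Gabidulin proof starts from an optimal linear LRC of dimension $K$ over a field $\F_{q_0}$, and gives a scheme over $\F_{q_0^N}$ with $N\ge n$. Such an LRC has rank $K$ on every $m_0$-set. Extending the field preserves ranks and locality, so Theorem~\ref{thm:construction} gives a scheme over that same alphabet.

In fact, the hypothesis on $V$ is necessary for any scheme in which $C$ is uniform on a linear code $V$. Indeed, some $\dim V_M$ coordinates of $M$ determine $C_M$ and hence $S$, and \eqref{eq:B} applies to them.

Finally, some condition on $n$ is needed, although \cite[Thm.~5]{AM} leaves it implicit. The parameters $(3,1,1,3,1)$ give equality in \eqref{eq:other} but admit no scheme. To see this, draw an arrow from each node to another node that repairs it. On three nodes there is exactly one cycle, and all paths lead to it. A single share on that cycle therefore determines $C$, contradicting security.

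\section{Perfect schemes and general access structures}\label{sec:perfect}

In this section $r+1$ divides $n$, and $R_i$ consists of the other nodes in the group of $i$. The secret and the shares may take values in any finite sets.

\subsection{Access structures that admit local repair}

With $k=1$ and $V=P$, formula \eqref{eq:leak} already gives a perfect scheme for $\{A:\dim P_A>\ell\}$. This is the example of \cite[Prop.~13]{AM}. For other access structures we adapt the scheme of Ito, Saito and Nishizeki \cite{ISN}.

Let $\overline A$ be obtained from $A$ by completing every group in which $A$ has $r$ nodes. Call $B$ \emph{closed} if $\overline B=B$. Every $\overline A$ is closed, and $A\subseteq B$ implies $\overline A\subseteq\overline B$.

\begin{lemma}\label{lem:closed}
Suppose that $\emptyset\notin\cA$, and that $\overline A\in\cA$ implies $A\in\cA$. Then no minimal member of $\cA$ contains a group, and $\cA$ has a perfect scheme with recovery sets $R_i$.
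\end{lemma}

\begin{IEEEproof}
Deleting one node from a group contained in $A$ does not change $\overline A$. This proves the first claim.

Regard $S$ as an element of a cyclic group, and split it uniformly at random as $S=\sum_B S_B$, over the closed sets $B\notin\cA$. Give node $i$ every $S_B$ with $i\notin B$. A set $A\in\cA$ lies inside no such $B$, so it holds all the summands. A set $A\notin\cA$ misses $S_{\overline A}$, so it learns nothing. If node $i$ holds $S_B$, then $R_i\not\subseteq B$ because $B$ is closed. Hence some node of $R_i$ also holds $S_B$.
\end{IEEEproof}

\subsection{Size of the shares}

Let $\alpha=\frac1n\sum_i H(C_i)$ be the average entropy of a share.

\begin{theorem}\label{thm:size}
Let $p=\left\lfloor\frac{rn}{3(r+1)}\right\rfloor\ge1$. There is an access structure with both properties asserted in Lemma~\ref{lem:closed} for which every perfect scheme satisfies
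\[
\alpha\ge\frac{p^2}{n}\,H(S).
\]
\end{theorem}

\begin{IEEEproof}
Set aside one node of each group. Among the others choose disjoint sets $X=\{x_1,\dots,x_p\}$, $Y=\{y_1,\dots,y_p\}$ and $Z=\{z_1,\dots,z_p\}$. Read the indices of $y$ modulo $p$. Put $X_i=X\setminus\{x_i\}$ and $Z_{<t}=\{z_1,\dots,z_{t-1}\}$. Declare $A\in\cA$ when $\overline A$ contains one of the sets
\begin{equation}\label{eq:sets}
X,\qquad X_i\cup\{y_{i+t},z_t\}\quad(i,t\in[p]).
\end{equation}
Lemma~\ref{lem:closed} applies to $\cA$. If $A\subseteq X\cup Y\cup Z$, passing to $\overline A$ adds only nodes that were set aside. Such an $A$ therefore lies in $\cA$ exactly when it contains a set in \eqref{eq:sets}.

Inside entropies, let nodes stand for their shares. Fix $i,t\in[p]$ and put $W=X_i\cup\{y_{i+t}\}\cup Z_{<t}$. This set is not in $\cA$: it lacks $x_i$, and its only node of $Y$ can replace $x_i$ only together with $z_t$. Adding either $z_t$ or $x_i$ puts it in $\cA$. Hence
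\begin{align}
H(z_t\mid X_i,Z_{<t})&\ge H(z_t\mid W)=H(S,z_t\mid W)\nonumber\\
&=H(S)+H(z_t\mid W,S)\nonumber\\
&\ge H(S)+H(z_t\mid X,y_{i+t},Z_{<t}),\label{eq:step}
\end{align}
where the last step holds because $W\cup\{x_i\}$ determines $S$.

Sum \eqref{eq:step} over $i$. Since $y_{i+t}$ runs through $Y$, we may replace it by $y_i$ in the sum. Now sum over $t$ and use the chain rule:
\[
\sum_i H(Z\mid X_i)\ge p^2H(S)+\sum_i H(Z\mid X,y_i).
\]
It follows that
\begin{align*}
p^2H(S)&\le\sum_i I(Z;x_i,y_i\mid X_i)\\
&\le\sum_i\bigl(H(x_i)+H(y_i)\bigr)\le n\alpha .
\end{align*}
\end{IEEEproof}

The bound in \cite[Thm.~14]{AM} is $\alpha\ge\frac{(r+1)n}{r\log n}H(S)$, and it is derived there asymptotically in $n$. Since $p\ge\lfloor n/6\rfloor$ and $(r+1)/r\le2$, Theorem~\ref{thm:size} implies it for all $n$ above a threshold that does not depend on $r$.

The statement in \cite{AM} does not require a locally repairable scheme to exist. Read literally, it therefore also holds for the remaining $n$, vacuously: for $\cA=\{A:1\in A\}$, the set $R_1\notin\cA$ would recover the secret. Lemma~\ref{lem:closed} shows that Theorem~\ref{thm:size} is never vacuous in this way.

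\end{document}
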